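\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Dm}{{\mathcal D}^s_\mu}
\newcommand{\Ds}{{\mathcal D}^s}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tn}{\tilde{\nabla}^1}
\newcommand{\tR}{\tilde{R}^1}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spray and curvature of the $H^1$ metric]
{Spray and curvature of the $H^1$ metric on volume preserving
diffeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58B20, 58D05; Secondary 35Q35}
\keywords{Geodesics, Hilbert diffeomorphism groups, Euler-$\alpha$ equation,
curvature.}

\begin{abstract}
In \cite{S1}, Shkoller studied the right invariant $H^1$ metric on $\Dm$, the
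group of volume preserving $H^s$ diffeomorphisms of a closed Riemannian
$n$-manifold. He proved that its geodesic spray is $C^1$ for $s>\frac n2+1$,
and that its curvature is a bounded trilinear map in $H^s$ for $s>\frac n2+2$.
We give a short proof of both statements, in the stronger form that the spray
and the curvature tensor are $C^\infty$ for all $s>\frac n2+1$. In the
exponential chart, the metric and the volume constraint involve only first
derivatives. The Christoffel map is therefore the solution of one linear
system, which is a small perturbation of the Stokes system. The proof needs no
explicit form of the geodesic equation, no commutator estimate, no smoothness
theorem for the Hodge projection, and no Gauss equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Arnold \cite{A} interpreted the motions of an ideal fluid as geodesics of the
$L^2$ metric on the volume preserving diffeomorphism group, and related their
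stability to its curvature. Ebin and Marsden \cite{EM} showed that the spray
of this metric is smooth on the Hilbert manifold $\Dm$, and Misio\l ek
\cite{M} showed that its curvature is bounded in $H^s$.

If the $L^2$ metric is replaced by the $H^1$ metric, one obtains the averaged
Euler, or Euler-$\alpha$, equation of Holm, Marsden, and Ratiu \cite{HMR}. With
the nonnegative Laplacian $\triangle=d\delta+\delta d$, it reads
\begin{equation}\label{ea}
\begin{array}{c}
\partial_tV+\nabla_UV+\alpha^2[\nabla U]^t\cdot\triangle U=-\grad p,\\[2pt]
V=(1+\alpha^2\triangle)U,\qquad \dv U=0.
\end{array}
\end{equation}
Shkoller \cite{S1} developed the corresponding geometry on an arbitrary closed
manifold. His main result has two parts. For $s>\frac n2+1$ the spray is $C^1$,
so that geodesics exist locally and are unique \cite[Theorem 3.3]{S1}. For
$s>\frac n2+2$ the curvature is bounded in $H^s$, so that Jacobi's equation can
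be solved \cite[Theorems 4.1 and 4.2]{S1}.

Marsden, Ratiu, and Shkoller \cite{MRS}, Shkoller \cite{S2}, and Gay-Balmaz and
Ratiu \cite{GR} later obtained $C^\infty$ sprays for $H^1$ metrics, allowing a
boundary; the curvature bound in \cite{S2} is again stated for $s>\frac n2+2$.
Misio\l ek and Preston \cite{MP} treated metrics of higher order.

\subsection{Motivation for a new proof}
The proofs of smoothness known to us have three steps. The geodesic equation is
computed and arranged so that its terms of highest order cancel. The operators
which occur in it, conjugated by right translation, are shown to depend
smoothly on the diffeomorphism. Finally, the same is proved, or quoted from
Appendix A of \cite{EM} and its analogues, for the nonlocal projection onto
divergence-free fields. In \cite{S1} the curvature then requires a separate
argument, with pseudodifferential commutators and the Gauss equation.

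All of this can be replaced by a count of derivatives. In a chart, each
argument of the metric, \emph{including the base point}, is differentiated at
most once, and the same is true of the Jacobian. Since $H^{s-1}$ is an algebra,
one integration by parts puts the right-hand side of Koszul's formula in
$H^{s-2}$. Imposing the constraint with a Lagrange multiplier, we get a linear
system for the Christoffel map. At the identity it is the Stokes system, whose
solution gains two derivatives. Invertibility is an open condition, and right
invariance takes care of the rest of the group. The curvature is then a
polynomial in the Christoffel map and its derivative.

Several of these ideas have been used before. Solving simultaneously for
acceleration and multiplier, after differentiating the constraint twice, is the
standard treatment of constrained mechanical systems \cite[Chapter VII]{HW}.
The Stokes problem defines the projection used in \cite{MRS,S2}, and perturbing
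it in Lagrangian coordinates is a familiar device for viscous flow; see, for
example, \cite{DM}. Shnirelman \cite{Sh} treated the Euler equation on the
torus by working in a chart at the identity, with operators whose coefficients
are rational in the Jacobian matrix. For unconstrained Sobolev metrics, Bauer,
Harms, and Michor \cite{BHM} reduced well-posedness to mapping properties of the
inertia operator and of the adjoint of its derivative. That a smooth spray has
smooth curvature is a general fact \cite{La}, so the range $s>\frac n2+1$ could
also be extracted from the later smoothness theorems. Our contribution is the
direct construction of the connection in Section \ref{sec3}.

\subsection{Outline}
Section \ref{sec2} lists the standard facts we use and writes the metric in a
chart. Section \ref{sec3} constructs the covariant derivative and its geodesic
flow. Section \ref{sec4} treats the curvature and Jacobi's equation. No result
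of \cite{S1} is used.

\section{Functional-Analytic Setting}\label{sec2}

\subsection{Preliminaries}
Throughout, $M$ is a compact oriented Riemannian $n$-manifold without boundary,
$\mu$ is its volume form, and $s>\frac n2+1$. We identify vector fields with
$1$-forms, and write $\langle\cdot,\cdot\rangle_0$ for the $L^2$ pairing and its
extension to distributions. The letter $D$ denotes the Fr\'echet derivative,
and $D_u$ the derivative in the direction $u$. We use two standard facts
\cite{P,EM}; for noninteger exponents see also \cite{IKT,BHM}.

\begin{enumerate}
\item[(a)] For $r>\frac n2$, $H^r$ is a Banach algebra contained in $C^0$, and
the $\omega$-lemma holds: if $f$ is a smooth fiber preserving map from an open
subset $N$ of a vector bundle over $M$ to another vector bundle, then
$\sigma\mapsto f(\sigma)$ is $C^\infty$ from the $H^r$ sections with values in
$N$ to the $H^r$ sections. Its derivative is $\tau\mapsto f'(\sigma)\tau$, the
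prime denoting differentiation along the fibers.
\item[(b)] The $H^s$ diffeomorphisms of $M$ form a Hilbert manifold and
topological group $\Ds$, whose right translations are $C^\infty$. The map
$X\mapsto\eta_X=\exp\circ X$, defined on a small ball $\cO$ about $0$ in
$H^s(TM)$, is a chart at the identity $e$. The subgroup
$\Dm=\{\eta:\eta^*\mu=\mu\}$ is a submanifold, and $T_e\Dm$ consists of the
divergence-free $H^s$ vector fields.
\end{enumerate}
We shall shrink $\cO$ when necessary.

\subsection{The Laplacian}
Fix $\alpha>0$ and put $L=1+\alpha^2\triangle$; the case considered in
\cite{S1} is $\alpha=1$. Let $H^r_\circ$ be the space of $H^r$ functions with
mean zero on each component of $M$. From Hodge theory \cite[Chapter 5]{T} we
need the following.

\begin{enumerate}
\item[(c)] For every real $r$, $L:H^r\to H^{r-2}$ is an isomorphism, on vector
fields and on functions, and $\triangle=-\dv\grad:H^r_\circ\to H^{r-2}_\circ$ is
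an isomorphism. Moreover, $L$ commutes with $\dv$ and $\grad$.
\end{enumerate}

\subsection{The weak $H^1$ metric in a chart}
The $H^1$ metric is defined at $e$ by
\begin{equation}\label{metric}
\langle U,W\rangle_1=\langle LU,W\rangle_0=\int_M q(U,W)\,\mu,
\end{equation}
where $q(U,W)=\langle U,W\rangle+\alpha^2\langle dU,dW\rangle
+\alpha^2\,\delta U\,\delta W$, and elsewhere on $\Ds$ by
$\langle U\circ\eta,W\circ\eta\rangle_1=\langle U,W\rangle_1$. Let $G_X(u,w)$ be
its expression in the chart, with $X\in\cO$ and $u,w\in H^s(TM)$. Define the
function $\Phi(X)$ by
$$\eta_X^*\mu=(1+\Phi(X))\,\mu,$$
so that $\Dm$ is represented in the chart by $\Sigma=\Phi^{-1}(0)$.

Let $E=TM\oplus(T^*M\otimes TM)$, let $ju=(u,\nabla u)$, and let $j^*$ be the
formal adjoint of $j$. These are first order operators with smooth
coefficients, so
$$j:H^s(TM)\to H^{s-1}(E),\qquad j^*:H^{s-1}(E)\to H^{s-2}(TM)$$
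are bounded.

\begin{lemma}\label{first}
There are smooth maps $a$ and $c$, defined near the zero section of $E$, with
$a(\xi)$ a symmetric endomorphism of $E_x$ and $c(\xi)$ a real number for
$\xi\in E_x$, such that
\begin{equation}\label{ac}
G_X(u,w)=\int_M\langle a(jX)ju,jw\rangle\,\mu,\qquad \Phi(X)=c(jX).
\end{equation}
\end{lemma}

\begin{proof}
In local coordinates $\eta_X(x)=\phi(x,X(x))$, where $\phi$ is smooth and
$\phi(x,0)=x$. The vector $u$ represents the tangent vector
$U\circ\eta_X=\partial_2\phi(x,X)u$. Writing $\partial$ for the matrix of
derivatives in $x$, we have by the chain rule
$$\partial\eta_X=\partial_1\phi+\partial_2\phi\;\partial X,\qquad
(\partial U)\circ\eta_X=\partial\bigl[\partial_2\phi(x,X)u\bigr]\,
(\partial\eta_X)^{-1}.$$
The first formula shows that $\partial\eta_X(x)$ is a smooth function of
$jX(x)$, equal to the identity matrix when $jX(x)=0$. This gives $c$. The second
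shows that, for small $jX(x)$, the value and first derivatives of $U$ at
$\eta_X(x)$ are linear in $ju(x)$, with coefficients smooth in $jX(x)$. Now $q$
is a symmetric bilinear form in values and first derivatives, and a change of
variables gives
$$G_X(u,w)=\int_M\bigl(q(U,W)\circ\eta_X\bigr)\,(1+\Phi(X))\,\mu.$$
This integrand therefore has the form required in (\ref{ac}). Neither it nor
$\Phi(X)$ depends on the coordinates, so $a$ and $c$ are globally defined.
Finally, $jX$ is uniformly small on $\cO$ because $H^s\subset C^1$.
\end{proof}

By (a) with $r=s-1$, the maps $G$ and $\Phi$ are $C^\infty$ on $\cO$. Since
$\eta_X$ is an orientation preserving diffeomorphism of each component of $M$,
the map $\Phi$ takes values in $H^{s-1}_\circ$, and hence so do its derivatives.
Regarding $c'(\xi)$ as a vector in $E_x$, we have
$$D\Phi(X)z=\langle c'(jX),jz\rangle,\qquad D\Phi(0)z=\dv z.$$

\section{The $H^1$ covariant derivative and its geodesics}\label{sec3}

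\subsection{The Levi-Civita connection}
For $X\in\cO$, define
\begin{gather*}
S_X:H^s(TM)\times H^{s-1}_\circ\to H^{s-2}(TM)\times H^{s-1}_\circ,\\
S_X(z,p)=\Bigl(j^*\bigl[a(jX)jz+p\,c'(jX)\bigr],\ D\Phi(X)z\Bigr).
\end{gather*}
The pairing of the first component with $w\in H^s(TM)$ is
\begin{equation}\label{pair}
G_X(z,w)+\langle p,D\Phi(X)w\rangle_0.
\end{equation}

\begin{lemma}\label{stokes}
If $\cO$ is small enough, then $S_X$ is invertible for all $X\in\cO$, and
$X\mapsto S_X^{-1}$ is $C^\infty$ in the operator norm.
\end{lemma}

\begin{proof}
By (a), $S_X$ is a bounded linear function of the coefficients $a(jX)$ and
$c'(jX)$ in $H^{s-1}$, and these are smooth in $X$. The invertible operators
form an open set on which inversion is smooth, so it suffices to invert $S_0$.
By (\ref{pair}), the equation $S_0(z,p)=(f,h)$ is the Stokes system
$$Lz-\grad p=f,\qquad \dv z=h.$$
The first equation says that $z=L^{-1}(f+\grad p)$. Then
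$L\dv z=\dv f-\triangle p$, so the second is equivalent to
$\triangle p=\dv f-Lh$. The right-hand side lies in $H^{s-3}_\circ$. By (c) there
is exactly one solution $p\in H^{s-1}_\circ$, and $(z,p)$ is bounded in terms
of $(f,h)$.
\end{proof}

In particular $D\Phi(X)$ is onto, and $T_X\Sigma=\ker D\Phi(X)$ for
$X\in\Sigma$.

We turn to the right-hand side of Koszul's formula. By (\ref{ac}),
$$(D_wG)_X(u,v)=\int_M\bigl\langle (a'(jX)jw)\,ju,\,jv\bigr\rangle\,\mu,$$
in which none of $u,v,w$ is differentiated twice. For $\xi\in E_x$ near $0$,
define a symmetric bilinear map $k(\xi):E_x\times E_x\to E_x$ by
$$2\langle k(\xi)(\lambda,\nu),\rho\rangle=
\langle(a'(\xi)\lambda)\nu,\rho\rangle+\langle(a'(\xi)\nu)\lambda,\rho\rangle
-\langle(a'(\xi)\rho)\lambda,\nu\rangle,$$
and put $K_X(u,v)=j^*[k(jX)(ju,jv)]$. Then
\begin{equation}\label{koszul}
2\langle K_X(u,v),w\rangle_0=(D_uG)_X(v,w)+(D_vG)_X(u,w)-(D_wG)_X(u,v).
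\end{equation}
By (a), $K$ is a smooth map from $\cO$ to the bounded bilinear maps
$H^s\times H^s\to H^{s-2}$. We may thus define $\Gamma_X(u,v)$, together with a
multiplier $p$, by
\begin{equation}\label{gamma}
\bigl(\Gamma_X(u,v),\,p\bigr)=S_X^{-1}\bigl(K_X(u,v),\,D^2\Phi(X)(u,v)\bigr).
\end{equation}
By Lemma \ref{stokes}, \emph{$\Gamma$ is a $C^\infty$ map from $\cO$ to the
Banach space of bounded symmetric bilinear maps $H^s\times H^s\to H^s$.} This
completes the analysis; what remains is to identify $\Gamma$.

\begin{thm}\label{conn}
For $s>\frac n2+1$, the metric $\langle\cdot,\cdot\rangle_1$ on $\Dm$ has a
unique Levi-Civita covariant derivative $\tn$. It is right invariant, and its
Christoffel maps are $C^\infty$. For vector fields $u,v$ on $\Sigma$, regarded as
maps into $H^s(TM)$,
\begin{equation}\label{nabla}
\tn_uv=D_uv+\Gamma(u,v).
\end{equation}
\end{thm}

\begin{proof}
Let $u,v,w$ be smooth vector fields on an open subset of $\Sigma$.
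Differentiating $D\Phi\cdot v=0$ along $u$ gives
$D\Phi\cdot D_uv=-D^2\Phi(u,v)$, while the second component of (\ref{gamma})
says that $D\Phi\cdot\Gamma(u,v)=D^2\Phi(u,v)$. Hence (\ref{nabla}) is tangent
to $\Sigma$ and defines a covariant derivative there. It is torsion-free because
$\Gamma$ is symmetric.

Since $D\Phi\cdot w=0$, the first component of (\ref{gamma}) and (\ref{pair})
give $G(\Gamma(u,v),w)=\langle K(u,v),w\rangle_0$. Adding the same identity with
$v$ and $w$ exchanged, we find from (\ref{koszul}) that
$$G(\Gamma(u,v),w)+G(v,\Gamma(u,w))=(D_uG)(v,w).$$
Thus (\ref{nabla}) preserves the metric. It is the restriction to $\Sigma$ of a
connection on $\cO$ with smooth Christoffel map. Passing to a chart of $\cO$
which straightens $\Sigma$, we see that its Christoffel maps on $\Sigma$ are
smooth as well.

On any open subset of $\Dm$ there is at most one torsion-free covariant
derivative preserving the metric, since Koszul's formula determines
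$\langle\tn_uv,w\rangle_1$ for every $w$. Right translations are smooth
isometries, so they carry (\ref{nabla}) to a neighborhood of each point of
$\Dm$. By uniqueness, these local derivatives agree on overlaps, and the
resulting global one is right invariant.
\end{proof}

In \cite{S1}, $\tn$ denotes the Levi-Civita derivative of this same metric,
obtained by projection from $\Ds$. By uniqueness, there is no conflict of
notation.

\subsection{Geodesic flow}
We first check that the geodesics solve (\ref{ea}). This is Arnold's argument
\cite{A}, and it is not needed for the later theorems.

\begin{thm}
If $\eta(t)$ is a geodesic of $\tn$, then $U=\dot\eta\circ\eta^{-1}$ satisfies
(\ref{ea}) in the sense of distributions.
\end{thm}

\begin{proof}
Let $Z,W$ be smooth divergence-free vector fields on $M$. The right invariant
fields $Z^R(\eta)=Z\circ\eta$ and $W^R(\eta)=W\circ\eta$ are smooth by (a), and
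$[Z^R,W^R]=[Z,W]^R$. Since $Z^R$ has constant length, it is orthogonal to
$\tn_{W^R}Z^R$. As there is no torsion, we have at $e$
$$\langle Z,\tn_ZW^R\rangle_1=\langle LZ,[Z,W]\rangle_0.$$
Both sides are continuous in $Z\in H^s$; the right-hand side pairs $H^{s-2}$
with $H^{s-1}$, and $2s-3>0$. By density, the identity holds for all
$Z\in T_e\Dm$. With $V=LU$, right invariance now gives
$$\frac{d}{dt}\langle V,W\rangle_0=\frac{d}{dt}\langle\dot\eta,W^R\rangle_1
=\langle\dot\eta,\tn_{\dot\eta}W^R\rangle_1
=\langle V,\nabla_UW-\nabla_WU\rangle_0.$$
So $\partial_tV+\nabla_UV+[\nabla U]^t\cdot V$ annihilates every smooth
divergence-free field, and is therefore a gradient. Subtracting
$[\nabla U]^t\cdot U=\frac12\grad|U|^2$ yields (\ref{ea}).
\end{proof}

\begin{thm}\label{spray}
For $s>\frac n2+1$, the geodesic spray of $\tn$ is a $C^\infty$ vector field on
$T\Dm$. For each $U_0\in T_e\Dm$ there is a unique maximal geodesic with
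$\eta(0)=e$ and $\dot\eta(0)=U_0$, and $\dot\eta(t)$ is a $C^\infty$ function of
$(t,U_0)$. There is an $\epsilon>0$ such that this geodesic is defined on
$(-2,2)$ whenever $\|U_0\|_s<\epsilon$.
\end{thm}

\begin{proof}
By Theorem \ref{conn}, the spray is $(X,u)\mapsto(u,-\Gamma_X(u,u))$ on
$T\Sigma$, and is given elsewhere by right translation. It is therefore smooth.
A smooth vector field on a Hilbert manifold has a unique maximal flow, which is
smooth and has open domain \cite[Chapter IV]{La}. The zero vector at $e$ is a
rest point, so all nearby orbits exist for $|t|\le2$.
\end{proof}

The map $U_0\mapsto\eta(1)$ has derivative equal to the identity at $0$, so the
inverse function theorem gives the following.

\begin{cor}
The exponential map of $\tn$ is a $C^\infty$ diffeomorphism from a neighborhood
of $0$ in $T_e\Dm$ onto a neighborhood of $e$ in $\Dm$.
\end{cor}

\section{Curvature of the $H^1$ metric}\label{sec4}

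\subsection{Boundedness of the curvature}
As in \cite{S1}, the curvature is defined by extending tangent vectors to smooth
local vector fields $u,v,w$ on $\Dm$ and setting
$$\tR(u,v)w=\tn_u\tn_vw-\tn_v\tn_uw-\tn_{[u,v]}w.$$
For $u\in T_\eta\Dm$, write $\|u\|_{s,\eta}=\|u\circ\eta^{-1}\|_s$. This norm
defines the $H^s$ topology of $T_\eta\Dm$.

\begin{thm}\label{curv}
For $s>\frac n2+1$, $\tR$ is a right invariant $C^\infty$ tensor field on $\Dm$.
There is a constant $C=C(M,s,\alpha)$ such that
$$\|\tR_\eta(u,v)w\|_{s,\eta}\le C\,\|u\|_{s,\eta}\|v\|_{s,\eta}\|w\|_{s,\eta}$$
for all $\eta\in\Dm$ and all $u,v,w\in T_\eta\Dm$.
\end{thm}

\begin{proof}
On $\Sigma$, formula (\ref{nabla}) gives
\begin{align*}
\tn_u\tn_vw={}&D_uD_vw+\Gamma(D_uv,w)+\Gamma(v,D_uw)+\Gamma(u,D_vw)\\
&+(D_u\Gamma)(v,w)+\Gamma(u,\Gamma(v,w)).
\end{align*}
Subtract the same expression with $u$ and $v$ exchanged. Since
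$[u,v]=D_uv-D_vu$, the terms on the first line contribute exactly
$\tn_{[u,v]}w$. Hence
\begin{equation}\label{R}
\tR(u,v)w=(D_u\Gamma)(v,w)-(D_v\Gamma)(u,w)
+\Gamma(u,\Gamma(v,w))-\Gamma(v,\Gamma(u,w)).
\end{equation}
The right-hand side depends only on the values of $u,v,w$ at $X$. It is a
bounded trilinear map on $H^s$ which depends smoothly on $X$. At $X=0$ we obtain
the estimate with $C=2\|D\Gamma_0\|+2\|\Gamma_0\|^2$. Both $\tn$ and the norms
are right invariant, so smoothness and the estimate hold on all of $\Dm$.
\end{proof}

\begin{rem}
Remark 4.1 of \cite{S1} cautions against deducing this bound from the regularity
of the spray, on the ground that the metric is weak. That concern does not
affect (\ref{R}). The vector fields in the definition of $\tR$ are smooth for
the $H^s$ manifold structure, and only $H^s$ Fr\'echet derivatives of $\Gamma$
occur. The formula applies in particular to the right invariant extensions of
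smooth vector fields on $M$, so it agrees with the curvature computed from them.
\end{rem}

\begin{rem}
If $p$ and $\Phi$ are deleted from the definition of $S_X$, then $S_0=L$. The
same proofs show that the right invariant $H^1$ metric on the full group $\Ds$
has a smooth connection and bounded curvature for $s>\frac n2+1$; compare
\cite[Proposition 4.1]{S1}.
\end{rem}

\subsection{Jacobi fields}
We conclude with the existence theorem on which the Lagrangian stability
analysis of \cite{S1} rests.

\begin{thm}
Let $s>\frac n2+1$, and let $\eta:I\to\Dm$ be a geodesic with $\eta(0)=e$. For
any $Y_e,\dot Y_e\in T_e\Dm$ there is a unique $H^s$ vector field $Y$ along
$\eta$, defined on all of $I$, such that
$$\tn_{\dot\eta}\tn_{\dot\eta}Y+\tR(Y,\dot\eta)\dot\eta=0,\qquad
Y(0)=Y_e,\quad \tn_{\dot\eta}Y(0)=\dot Y_e.$$
\end{thm}

\begin{proof}
By Theorems \ref{conn} and \ref{curv}, in any chart of $\Dm$ this is a linear
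first order system for $(Y,\tn_{\dot\eta}Y)$ in a Hilbert space, whose
coefficients are bounded operators depending smoothly on $t$. Such a system is
uniquely solvable wherever its coefficients are defined, and each compact
subinterval of $I$ is covered by finitely many charts.
\end{proof}

\end{document}
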